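# No order barrier for unconditionally energy-stable Runge–Kutta discretizations of gradient flows

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider one-step schemes that decrease the original energy of a gradient flow for every step size. Such schemes were known up to order three in four standard families: minimizing movements, convex splitting, linear implicit–explicit (IMEX) methods, and exponential time differencing Runge–Kutta (ETDRK) methods. We construct schemes of every order in all four families, with a number of stages polynomial in the order. This answers a question of Zaitzeff, Esedoḡlu and Garikipati and an open problem of Fu, Shen and Yang. For slope-selection epitaxy and the phase-field crystal equation we obtain, at every order, an unconditionally energy-decreasing scheme with a fixed number of FFTs per step and a mesh-uniform error bound.

## 1. Introduction

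Consider a gradient flow $u'=-\nabla E(u)$ in a real Hilbert space $H$. A constant mobility $L$ is included by using the inner product $\langle L^{-1}\cdot,\cdot\rangle$. A one-step scheme is *unconditionally energy stable* if $E(u^{n+1})\le E(u^n)$ for every step size $\tau>0$.

Convex splitting [1] achieves this at first order. Jiang and Lu [2] recently proved that ADMM solves first- and second-order convex-splitting steps in a mesh-independent number of sweeps, for slope-selection epitaxy (SS) and the phase-field crystal equation (PFC). Their second-order scheme dissipates a modified energy, and their result along trajectories assumes that every time step is solved exactly.

The question behind this line of work is whether a scheme can have arbitrarily high order, decrease the original energy unconditionally, and cost only a fixed number of first-order solves per step.

### Previous results

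To our knowledge, the best orders reached with unconditional decrease of the original energy are as follows.

| Family | Order | Source |
|---|---|---|
| Multistage minimizing movements, arbitrary $E$ | 3 | Zaitzeff, Esedoḡlu and Garikipati [3], who leave higher orders open |
| Convex-splitting Runge–Kutta | 3 | Shin, Lee and Lee [4]; see also [5] |
| Linear stabilized IMEX Runge–Kutta | 3 | Fu, Tang and Yang [6]; two approximately fourth-order methods appear in [7] |
| ETDRK | 3 | Fu, Shen and Yang [8], who state order four as an open problem |

In October 2026, Quan, Zheng and Zhou [9] still described the fourth-order ETDRK problem as unresolved. They proved dissipation at higher orders under a step restriction.

Outside these families, modified integrating-factor schemes reach order four with a sufficiently large stabilization [10]. Other high-order results restrict the step or require coupled nonlinear solves [11, 12], or dissipate a modified energy [13, 14].

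### Results

Fix an integer $p\ge2$. A scheme has *order $p$* if its local error is $O(\tau^{p+1})$ whenever the functions defining it are smooth near the starting value $u$. For this purpose each implicit equation is solved by its solution near $u$.

**Theorem 1 (arbitrary energies).** There are $s=O(p^3\log^2p)$ and explicit rational numbers $\omega_i>0$, $W_k\ge0$ with the following properties. Put $U_0=u$ and, for $1\le i\le s$,

$$
X_i=u+\sum_{j=1}^{i-1}W_{i-j}(U_j-X_j),\qquad J_i(x)=E(x)+\frac{|x-X_i|^2}{2\tau\omega_i}. \tag{1}
$$

(a) Let $E:H\to\mathbb R\cup\{+\infty\}$ be any function with $E(u)<\infty$, and let $\tau>0$. If $J_i(U_i)\le J_i(U_{i-1})$ for every $i$, then

$$
E(U_i)+\frac{|U_i-u|^2}{4\tau}\le E(u)\qquad(1\le i\le s). \tag{2}
$$

(b) The equations $\nabla J_i(U_i)=0$ define a diagonally implicit Runge–Kutta method $u\mapsto U_s$ of order $p$.

Each $X_i$ is an affine combination of $U_0,\dots,U_{i-1}$. Thus choosing $U_i\in\arg\min J_i$ gives a scheme of exactly the form studied in [3]. If $E$ is bounded below, (2) shows that these minimizers tend to $u$ as $\tau\to0$, so (b) applies to them.

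**Theorem 2 (convex splitting and IMEX).** Let $E=\Phi-\Psi$, where $\Phi$ is proper, convex and lower semicontinuous, and $\Psi$ is convex and differentiable. With $X_i$ as in (1), put $Y_i^0=U_{i-1}$,

$$
Y_i^k=\arg\min_x\Big\{\Phi(x)-\langle\nabla\Psi(Y_i^{k-1}),x\rangle+\frac{|x-X_i|^2}{2\tau\omega_i}\Big\}\quad(1\le k\le p),\qquad U_i=Y_i^p. \tag{3}
$$

This is a convex-splitting Runge–Kutta method of order $p$ with $ps$ stages. It satisfies (2) for every $\tau>0$. Inequality (2) persists if each minimizer in (3) is replaced by any point whose objective value is at most that of $Y_i^{k-1}$.

For quadratic $\Phi$, (3) is a linear IMEX method. Singular potentials such as Flory–Huggins are allowed, and every stage stays in the domain of $\Phi$.

**Theorem 3 (ETDRK).** There is an explicit, equilibrium-preserving ETDRK method with $O(p^8\log^2p)$ stages and the following properties. Let $H$ be finite dimensional and $A$ self-adjoint and positive definite. Write

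$$E(u)=\tfrac12\langle Au,u\rangle-\Psi(u),\qquad g=\nabla\Psi,\qquad u'=-Au+g(u).$$

(a) Let $\tau>0$. If $\Psi$ is convex on a convex set containing the starting value $u$ and all stages, then every stage, including the output, has energy at most $E(u)$. In particular the method is unconditionally energy stable for convex $\Psi$.

(b) The method has stiff order $p$. That is, suppose $t\mapsto g(u(t))$ is $C^p$ on $[0,T]$ and $g$ is Lipschitz in a tube around the solution. Then $|u^n-u(n\tau)|\le C\tau^p$ for $n\tau\le T$ and $\tau\le\tau_0$. The constants $C,\tau_0$ depend only on $p$, $T$, the $C^p$ norm, the Lipschitz constant and the radius of the tube.

The proof shows that the matrix criterion of [8] holds. A Lipschitz nonlinearity therefore needs only the usual stabilization by its Lipschitz constant, at every order.

**Theorem 4 (SS and PFC).** Consider the periodic finite-difference SS and PFC flows of [2] in dimension $d\le3$, with their untruncated quartic energies.

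(a) There is a linear stabilization, depending only on the model and on bounds for the initial energy and mean, for which the method of Theorem 3 decreases the original energy for every mesh, step size and time level. Each step uses a number of FFTs depending only on $p$, and no nonlinear solve.

(b) Suppose the initial data are bounded in every discrete Sobolev norm, uniformly in the mesh. Then both this method and (3) satisfy
$$\|u_h^n-u_h(n\tau)\|_{H_h^3}\le C\tau^p\qquad(n\tau\le T,\ \tau\le\tau_0).$$
Here $u_h(t)$ is the spatially discrete flow, and $C,\tau_0$ are independent of the mesh.

Section 3 also treats state-dependent mobilities. Our stage counts are large and are not optimized; an explicit fourth-order instance of (1) given below has 381 stages. We settle existence and do not claim practical efficiency.

### Idea of the construction

We place the stages on a geometric grid in time. Each stage uses a high-order quadrature rule supported on a moving window of earlier stages. The inaccurate early stages are thereby forgotten, and each window gains one order, as in deferred correction [15].

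The forgotten interval is a tiny fraction of the elapsed time. The quadrature weights, obtained by a least-squares correction (compare [16]), are close to Riemann-sum weights in total variation. The whole method is therefore a small perturbation of a chain of low-order steps, in the norm in which that chain dissipates energy.

## 2. The weights

Let $\mathcal P$ be the polynomials of degree less than $p$. For functions on $[0,1]$, let $\|\cdot\|$ be the $L^2$ norm and $\|P\|_*=\|P\|_\infty+\int_0^1|P'|$. Put $\Lambda=p(1+4\sqrt{\ln p})$.

**Lemma 5.** Every $P\in\mathcal P$ satisfies $\|P\|_\infty\le p\|P\|$, $\|P'\|\le p^2\|P\|$ and $\|P\|_*\le\Lambda\|P\|$.

*Proof.* The orthonormal Legendre polynomials $\pi_n$ on $[0,1]$ satisfy $\|\pi_n\|_\infty^2=2n+1$ and $\|\pi_n'\|^2=2n(n+1)(2n+1)$. The sums over $n<p$ are $p^2$ and $p^2(p^2-1)$. Cauchy–Schwarz gives the first two bounds.

Legendre's equation gives $\int_0^1t(1-t)P'^2\le p^2\|P\|^2$. With $\varrho(t)=t(1-t)+p^{-2}$, it follows that

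$$
\Big(\int_0^1|P'|\Big)^2\le\int_0^1\varrho P'^2\int_0^1\varrho^{-1}\le2p^2\|P\|^2\cdot4\ln(1+p^2/4)\le16p^2\ln p\,\|P\|^2.\qquad\square
$$

Choose an integer $N\ge8\Lambda^2$ and set

$$
\eta=1/N,\quad r=1-\eta,\quad m=\lceil4N\ln N\rceil,\quad s=pm+1,\quad t_0=0,\quad t_i=r^{s-i}\ \ (1\le i\le s). \tag{4}
$$

Then $r^m\le\eta^4$ and $\eta m\ge1$. The interval $[r^{k+1},r^k]$ has length $\eta r^k\le\eta$. Hence, for $F\in C^1[0,1]$,

$$
\Big|\int_0^1F-\sum_{k=0}^m\eta r^kF(r^k)\Big|\le\eta\int_0^1|F'|+r^{m+1}\|F\|_\infty\le\eta\|F\|_*. \tag{5}
$$

Define $[P,\tilde P]=\sum_{k=1}^m\eta r^kP(r^k)\tilde P(r^k)$. Apply (5) to $P^2$, remove the term $k=0$, and use $\|P^2\|_*\le\|P\|_*^2$. This gives

$$
[P,P]\ge(1-2\eta\Lambda^2)\|P\|^2\ge\tfrac12\|P\|^2\qquad(P\in\mathcal P). \tag{6}
$$

**Lemma 6.** Let $\omega=\eta$. There are rational $W_k\ge0$, with $W_0=1$ and $W_k=0$ for $k>m$, such that

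$$
\omega\sum_{k=0}^mr^kW_kP(r^k)=\int_0^1P\qquad(P\in\mathcal P), \tag{7}
$$

$$
b:=\sum_{k=1}^{m+1}r^{k/2}|W_k-W_{k-1}|\le\frac{8\Lambda^2}{3N}\le\frac13. \tag{8}
$$

*Proof.* By (6) there is a unique $q\in\mathcal P$ with

$$[q,P]=\int_0^1P-\sum_{k=0}^m\eta r^kP(r^k)\qquad(P\in\mathcal P).$$

This is a $p\times p$ linear system with rational coefficients. Put $W_k=1+q(r^k)$ for $1\le k\le m$. Then (7) holds.

By (5), (6) and Lemma 5, $\frac12\|q\|^2\le[q,q]\le\eta\Lambda\|q\|$. Therefore $\|q\|_*\le2\eta\Lambda^2\le\frac14$. Thus $W_k\ge0$ and

$$b\le|q(r)|+\int_0^1|q'|+r^{(m+1)/2}W_m\le2\eta\Lambda^2+2\eta^2\le\tfrac83\eta\Lambda^2.\qquad\square$$

## 3. Minimizing movements and convex splitting

Take $N=\lceil8\Lambda^2\rceil$, so that $s=O(p^3\log^2p)$, and put $\omega_i=\omega t_i$. Then $\sum_i\omega_i\le1$. With $Z_i=U_i-X_i$, formula (1) reads

$$
U_i=u+\sum_{j=1}^iW_{i-j}Z_j. \tag{9}
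$$

### Proof of Theorem 1(a)

As in [3], we compare each stage with its predecessor. Put $F_i=X_i-U_{i-1}$. By (9),

$$F_i=\sum_{k=1}^{i-1}(W_k-W_{k-1})Z_{i-k}.$$

Since $\omega_{i-k}=r^k\omega_i$,

$$
\frac{|F_i|}{\sqrt{\omega_i}}\le\sum_{k=1}^{i-1}r^{k/2}|W_k-W_{k-1}|\,\frac{|Z_{i-k}|}{\sqrt{\omega_{i-k}}}.
$$

Young's convolution inequality gives, for each $n\le s$,

$$
\sum_{i\le n}\frac{|F_i|^2}{\omega_i}\le b^2\sum_{i\le n}\frac{|Z_i|^2}{\omega_i}. \tag{10}
$$

The hypothesis $J_i(U_i)\le J_i(U_{i-1})$ says that

$$E(U_i)+\frac{|Z_i|^2}{2\tau\omega_i}\le E(U_{i-1})+\frac{|F_i|^2}{2\tau\omega_i}.$$

Summing and using (10),

$$
E(U_n)+\frac{1-b^2}{2\tau}\sum_{i\le n}\frac{|Z_i|^2}{\omega_i}\le E(u). \tag{11}
$$

Finally $U_n-u=\sum_{i\le n}(Z_i+F_i)$. Cauchy–Schwarz and (10) give $|U_n-u|^2\le(1+b)^2\sum_{i\le n}|Z_i|^2/\omega_i$. Since $b\le\frac13$, we have $\frac{1-b}{2(1+b)}\ge\frac14$, and (2) follows. $\square$

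### Proof of Theorem 1(b)

Write $f=-\nabla E$, and let $u(t)$ be the solution starting at $u$. The stage equations say $Z_j=\tau\omega_jf(U_j)$. Thus (9) is the Runge–Kutta method with coefficients $a_{ij}=\omega_jW_{i-j}$ for $j\le i$.

For $i>m$, (7) gives $\sum_ja_{ij}P(t_j)=\int_0^{t_i}P$ for all $P\in\mathcal P$. Taylor expansion of $u'$ then yields

$$
U_i-u(\tau t_i)=\tau\sum_{j=i-m}^ia_{ij}\big[f(U_j)-f(u(\tau t_j))\big]+O(\tau^{p+1})\qquad(i>m). \tag{12}
$$

We claim that $U_i-u(\tau t_i)=O(\tau^{\ell+1})$ for $i>\ell m$ and $0\le\ell\le p$. This is clear for $\ell=0$. If $\ell\ge1$ and $i>\ell m$, every index $j$ in (12) exceeds $(\ell-1)m$, so the claim follows by induction. Take $\ell=p$ and $i=s$, where $t_s=1$. $\square$

### Proof of Theorem 2

Each objective in (3) is strongly convex and has a unique minimizer. By convexity of $\Psi$, after adding a constant it majorizes $J_i$ and equals $J_i$ at $Y_i^{k-1}$. This is the concave–convex procedure [17]. Any point that does not increase this objective therefore satisfies $J_i(Y_i^k)\le J_i(Y_i^{k-1})$. Hence $J_i(U_i)\le J_i(U_{i-1})$, and Theorem 1(a) proves both energy statements.

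In the smooth case put $w_i^k=\nabla\Phi(Y_i^k)-\nabla\Psi(Y_i^{k-1})$. Then

$$
Y_i^k=X_i-\tau\omega_iw_i^k=u-\tau\sum_{j<i}a_{ij}w_j^p-\tau\omega_iw_i^k. \tag{13}
$$

Listed in the order of computation, these stages form an additive Runge–Kutta method of the type in [4].

Let $\bar U_i,\bar X_i$ belong to the method of Theorem 1(b). Subtracting the stage equations gives, for small $\tau$,

$$
|Y_i^k-\bar U_i|\le C|X_i-\bar X_i|+C\tau|Y_i^{k-1}-\bar U_i|. \tag{14}
$$

Since $Y_i^0-\bar U_i=O(\tau)$, we obtain $|U_i-\bar U_i|\le C|X_i-\bar X_i|+O(\tau^{p+1})$. Induction on $i$ using (1) gives $U_s-\bar U_s=O(\tau^{p+1})$. $\square$

**Inexact solves.** Problem (3) is the first-order problem treated in [2], with a different load. One may run any finite number of ADMM sweeps, and keep the result unless $Y_i^{k-1}$ has a smaller objective value. The original energy then decreases along the computed trajectory, whatever the tolerance. By strong convexity, an objective error $O(\tau^{2p+1})$ gives a stage error $O(\tau^{p+1})$, so this tolerance also preserves the order.

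### State-dependent mobility

**Proposition 7.** Let $L(x)$ be bounded, self-adjoint and coercive, with $L(x)\le\Theta^2L(y)$ for all $x,y$ and some $\Theta\ge1$. Take $N\ge8\Theta\Lambda^2$. Run the step (3) $p$ times from the same $u$. In stage $i$, replace $|x-X_i|$ by $|x-X_i|_i$, where
$$|v|_i^2=\langle L(\hat U_i)^{-1}v,v\rangle$$
and $\hat U_i$ is the value of $U_i$ in the previous run, initially $u$. The last run is an unconditionally energy-stable method of order $p$ for $u'=-L(u)\nabla E(u)$.

*Proof.* We have $|v|_i\le\Theta|v|_j$. Thus (10) and (11) hold in the stage norms, with $b$ replaced by $\Theta b\le\frac13$.

The proof of Theorem 1(b) applies to $f=-L\nabla E$; call its stages $\bar U_i$. Estimate (14) acquires the extra term $C\tau|\hat U_i-\bar U_i|$. Initially $\hat U_i-\bar U_i=O(\tau)$. By induction, run $\nu\le p$ has $U_i-\bar U_i=O(\tau^{\nu+1})$. $\square$

### A fourth-order example

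Order $p$ and energy decrease require only (7) and $b\le1$, and the parameters (4) are far from optimal. Take $r=2^{-1/16}$ and $\omega=\frac34(1-r)$. Define $d_k$ for $k\in\{2,8,24,64,96\}$ by the Vandermonde system

$$\sum_kd_k=1,\qquad\sum_kd_kr^{k\nu}=1-\frac{1-r^\nu}{\omega\nu}\quad(1\le\nu\le4).$$

Put $W_k=1-\sum_{j\le k}d_j$. Since $(1-x)\sum_kW_kx^k=1-\sum_kd_kx^k$, condition (7) holds with $p=4$ and $m=95$. To four decimals,

$$(d_2,d_8,d_{24},d_{64},d_{96})=(-0.3241,\,-0.0960,\,0.1462,\,-0.8498,\,2.1237).$$

Hence $b=\sum_k|d_k|r^{k/2}<0.96$, and $s=381$ stages suffice. None of the theorems depends on this example.

## 4. Exponential integrators

Use (4) with the least $N\ge8\Lambda^2$ such that $N\ge160p^6\ln N$. Since $m\le5N\ln N$,

$$
\delta:=p^5\eta^2m\le\frac1{32p}. \tag{15}
$$

Here $N=O(p^6\log p)$, so $ps=O(p^8\log^2p)$.

### The scheme

There are $s$ blocks of $p$ stages. Put $U_0=u$, $Y_i^0=U_{i-1}$ and $U_i=Y_i^p$. The data are $g_i^k=g(Y_i^k)$ for $0\le k<p$. The datum $g_i^0$ belongs to time $t_{i-1}$, and $g_i^k$ with $k\ge1$ belongs to time $t_i$.

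For $1\le k\le p$, let $D_i^k$ be the piecewise affine function on $(0,t_i]$ that runs

- from $g_j^0$ to $g_j^{p-1}$ on $(t_{j-1},t_j]$, for $j<i$;
- from $g_i^0$ to $g_i^{k-1}$ on $(t_{i-1},t_i]$.

We add a correction $C_i$. For $i\le m$ put $C_i=0$. For $i>m$ let $P_i$ be the $H$-valued polynomial of degree less than $p$ minimizing

$$\sum_{k=1}^m\eta r^k\,|P_i(r^k)-g_{i-k+1}^0|^2.$$

Let $\mathcal IP_i$ be its piecewise affine interpolant at $r^m,\dots,r,1$. Define

$$
C_i(t_i\sigma)=\begin{cases}P_i(\sigma)-D_i^k(t_i\sigma),&0<\sigma\le r^m,\\ P_i(\sigma)-\mathcal IP_i(\sigma),&r^m<\sigma\le1.\end{cases}
$$

This does not depend on $k$. The stages are

$$
Y_i^k=e^{-\tau t_iA}u+\tau\int_0^{t_i}e^{-\tau(t_i-t)A}\,(D_i^k+C_i)(t)\,dt, \tag{16}
$$

and the output is $U_s$.

Each stage uses only earlier values of $g$. The function $D_i^k+C_i$ is a linear combination of these values with fixed piecewise polynomial coefficients. Expanding in truncated powers shows that the coefficients of (16) are linear combinations of the usual functions $\varphi_l(-c\tau A)$, with $1\le l\le p$ and $0<c\le1$. So (16) is an explicit exponential Runge–Kutta method in the sense of [8, 18]. Constant data are reproduced exactly, so equilibria are preserved.

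### Proof of Theorem 3(b)

Consider one step from the exact solution, and put $e_i^k=|Y_i^k-u(\tau t_i)|$ for $k\ge1$. The reconstruction $D_i^k+C_i$ is a bounded linear function of the data, with a bound depending only on $p$. It always reproduces constants.

Suppose $i>m$ and $k\ge2$. Then the reconstruction equals $P_i$ on the initial interval and $D_i^k+P_i-\mathcal IP_i$ on the rest, with $P_i$ and $\mathcal IP_i$ evaluated at $t/t_i$. It therefore reproduces polynomials of degree less than $p$ from their samples. It uses only the values of $g$ at

$$
U_j\ \ (i-m\le j<i),\qquad Y_j^{p-1}\ \ (i-m<j<i),\qquad Y_i^{k-1}. \tag{17}
$$

Compare (16) with Duhamel's formula and use $\|e^{-tA}\|\le1$. In all cases,

$$e_i^k\le C\tau\max(\text{earlier stage errors})+C\tau^2.$$

Hence all errors are $O(\tau^2)$, and the stages stay in the tube for small $\tau$. For $i>m$ and $k\ge2$, Taylor expansion of $g(u(t))$ improves this to

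$$e_i^k\le C\tau\max(\text{errors of the stages in (17)})+C\tau^{p+1}.$$

Induction on $\ell=1,\dots,p$ gives $e_i^k\le C\tau^{\ell+1}$ whenever $k\ge\ell$ and $i>(\ell-1)m$. In particular $e_s^p\le C\tau^{p+1}$.

Within the tube, (16) shows inductively that the stages are Lipschitz functions of the starting value, and then that the step map has Lipschitz constant $1+C\tau$. Summing the local errors proves the global bound, which also keeps the numerical solution in the tube for small $\tau$. No constant depends on $A$. $\square$

### A scalar positivity lemma

Fix $\lambda>0$, a real number $u$, and arbitrary real data $y_i^k$ in place of $g_i^k$. Form $D_i^k$ and $C_i$ from these data, and define

$$
Y_i^k=e^{-\lambda t_i}u+\int_0^{t_i}\lambda e^{-\lambda(t_i-t)}(D_i^k+C_i)(t)\,dt\qquad(1\le k\le p),
$$

with $Y_1^0=u$ and $Y_i^0=Y_{i-1}^p$.

**Lemma 8.** For every $n\le s$,

$$
Q:=\sum_{i=1}^n\sum_{k=1}^p(Y_i^k-Y_i^{k-1})\Big(y_i^{k-1}-\frac{Y_i^k+Y_i^{k-1}}2\Big)\ge0.
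$$

Equality holds only if all data in the first $n$ blocks equal $u$.

*Proof.* **Step 1: the uncorrected scheme.** Let $V_i^k$ be the stages obtained with all $C_i=0$. Put $V_0=u$ and $V_i=V_i^p$. With $z_i=\lambda(t_i-t_{i-1})$, set

$$\alpha_i=1-e^{-z_i},\qquad\beta_i=\int_0^1z_ie^{-z_i(1-\sigma)}\sigma\,d\sigma.$$

The exponential weight is increasing and has mass $\alpha_i$, so $\alpha_i/2\le\beta_i\le\alpha_i\le1$. Put

$$x_i=y_i^0-V_{i-1},\qquad\xi_i=|x_i|+\sum_{k=1}^{p-1}|y_i^k-y_i^{k-1}|,\qquad\Xi^2=\sum_{i\le n}\alpha_i\xi_i^2.$$

For $k\ge1$ we have $V_i^k=V_{i-1}+\alpha_ix_i+\beta_i(y_i^{k-1}-y_i^0)$. In particular

$$
|V_i-V_{i-1}|\le\alpha_i\xi_i. \tag{18}
$$

Let $Q_i$ be the contribution of block $i$ to $Q$ with $V$ in place of $Y$. Drop the index $i$ on the right and put $w=y^{p-1}-y^0$. Direct summation gives

$$
\begin{aligned}
Q_i&=\alpha x^2+\beta xw+\frac\beta2\Big(w^2+\sum_{k=1}^{p-1}(y^k-y^{k-1})^2\Big)-\frac12(\alpha x+\beta w)^2\\
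&=\frac\alpha2x^2+\frac\beta2\sum_{k=1}^{p-1}(y^k-y^{k-1})^2+\frac12\big[\alpha(1-\alpha)x^2+2\beta(1-\alpha)xw+\beta(1-\beta)w^2\big].
\end{aligned}
$$

The bracket is at least $\beta(1-\alpha)(x+w)^2\ge0$. Cauchy–Schwarz now gives

$$
\sum_{i\le n}Q_i\ge\frac{\Xi^2}{4p}. \tag{19}
$$

**Step 2: the correction is small, uniformly in $\lambda$.** For $k\ge1$ we have $Y_i^k=V_i^k+R_i$, where $R_i$ is the contribution of $C_i$. We claim that

$$
\sum_{i\le n}\frac{R_i^2}{\alpha_i}\le\delta^2\,\Xi^2. \tag{20}
$$

Only indices $i>m$ contribute. Fix one, and put $\kappa=\lambda t_i$ and $\theta_j=(t_j-t_{j-1})/t_i$ for $j\le i$. Then $\sum_j\theta_j=1$, $\theta_i=\eta$ and $\alpha_j=1-e^{-\kappa\theta_j}$. By concavity,

$$
\frac{\theta_j\kappa}{1+\kappa}\le\theta_j(1-e^{-\kappa})\le\alpha_j\le\theta_j\kappa. \tag{21}
$$

In the window $i-m<j\le i$ we have $\theta_j=\eta r^{i-j}\le\eta$, and hence also

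$$
(\theta_j/\eta)\,\alpha_i\le\alpha_j\le\alpha_i. \tag{22}
$$

The function $C_i$ is unchanged when a constant is subtracted from all data. To estimate $R_i$, subtract $V_{i-1}$. By (18), the data in block $j$ are then bounded by

$$\mu_j=\xi_j+\sum_{l=j}^i\alpha_l\xi_l.$$

Least-squares projection does not increase the discrete norm. So (6) gives

$$
\|P_i\|\le\sqrt2\,\Big(\sum_{i-m<j\le i}\theta_j\mu_j^2\Big)^{1/2}. \tag{23}
$$

Split $R_i=\int_0^1\kappa e^{-\kappa(1-\sigma)}C_i(t_i\sigma)\,d\sigma$ into the integral $R_i'$ over $(r^m,1]$ and the integral $R_i''$ over $(0,r^m]$.

*The window.* Put $\Xi_i^2=\sum_{i-m<j\le i}\alpha_j\xi_j^2$. By (22), (23) and Cauchy–Schwarz,

$$\|P_i\|\le\sqrt2\,\big(\sqrt{\eta/\alpha_i}+\sqrt{m\alpha_i}\big)\,\Xi_i.$$

Lemma 5 gives $|P_i-\mathcal IP_i|\le\frac18\eta^2\|P_i''\|_\infty\le\frac18\eta^2p^5\|P_i\|$. By (21), $\eta(1-e^{-\kappa})\le\min\{\eta,\alpha_i\}$. Using $\eta m\ge1$, we obtain

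$$|R_i'|\le\tfrac18p^5\eta\min\{\eta,\alpha_i\}\,\|P_i\|\le\tfrac12p^5\eta^2\sqrt{m\alpha_i}\;\Xi_i.$$

Since $\sum_i\Xi_i^2\le m\,\Xi^2$, it follows that $\big(\sum_iR_i'^2/\alpha_i\big)^{1/2}\le\frac12\delta\,\Xi$.

*The forgotten interval.* By (21) and Cauchy–Schwarz,

$$\Big(\sum_{j\le i}\theta_j\mu_j^2\Big)^{1/2}\le\Big(\sqrt{\frac{1+\kappa}\kappa}+\sqrt\kappa\Big)\Xi\le\frac{2(1+\kappa)}{\sqrt\kappa}\,\Xi.$$

The left side bounds both $\|D_i^k(t_i\,\cdot)\|$ and $\|P_i\|/\sqrt2$. Since $r^m\le\eta^4\le\frac12$,

$$|R_i''|\le\kappa e^{-\kappa/2}\,\eta^2\,(1+\sqrt2)\frac{2(1+\kappa)}{\sqrt\kappa}\,\Xi\le5\eta^2\sqrt\kappa\,(1+\kappa)e^{-\kappa/2}\,\Xi.$$

By (21), $\kappa\le(1+\kappa)\alpha_i/\eta$. Also $(1+\kappa)^{3/2}e^{-\kappa/2}\le2$. Therefore $|R_i''|\le10\eta^{3/2}\sqrt{\alpha_i}\,\Xi$. At most $pm$ indices contribute, so

$$\Big(\sum_i\frac{R_i''^2}{\alpha_i}\Big)^{1/2}\le10\eta^{3/2}\sqrt{pm}\;\Xi\le10\sqrt p\,\eta^2m\,\Xi\le\tfrac12\delta\,\Xi.$$

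The last step uses $p^{9/2}\ge20$. This proves (20).

**Step 3: absorbing the correction.** Put $R_0=0$. In each block, the corrections change only the first increment, by $R_i-R_{i-1}$. The squares in $Q$ telescope. Hence

$$
\begin{aligned}
Q&=\sum_iQ_i+\sum_i(R_i-R_{i-1})y_i^0-V_nR_n-\tfrac12R_n^2\\
&=\sum_iQ_i+\sum_i(R_i-R_{i-1})x_i-\sum_iR_i(V_i-V_{i-1})-\tfrac12R_n^2,
\end{aligned}
$$

where the second line is summation by parts.

Whenever $R_{i-1}\ne0$ we have $\alpha_{i-1}\le\alpha_i$. Thus (18), (20) and Cauchy–Schwarz bound each of

$$\Big|\sum_iR_ix_i\Big|,\qquad\Big|\sum_iR_{i-1}x_i\Big|,\qquad\Big|\sum_iR_i(V_i-V_{i-1})\Big|,\qquad R_n^2$$

by $\delta\,\Xi^2$. With (15) and (19),

$$Q\ge\Big(\frac1{4p}-4\delta\Big)\Xi^2\ge\frac{\Xi^2}{8p}.$$

If $\Xi=0$, induction over the blocks shows that all data equal $u$. $\square$

The sum in Lemma 8 is also nonnegative when stopped at an internal stage $Y_n^k$. Indeed, set the remaining data of block $n$ equal to $y_n^{k-1}$; the remaining increments then vanish.

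### Proof of Theorem 3(a)

For consecutive stages, convexity of $\Psi$ gives the standard inequality

$$
E(Y_i^k)-E(Y_i^{k-1})\le\Big\langle Y_i^k-Y_i^{k-1},\ A\,\frac{Y_i^k+Y_i^{k-1}}2-g_i^{k-1}\Big\rangle.
$$

Sum up to any stage and expand in an orthonormal eigenbasis of $A$. An eigenvector with eigenvalue $a$ contributes $-aQ$, where $Q$ is the sum in Lemma 8 with $\lambda=\tau a$ and with $y_i^k$ the corresponding component of $g_i^k/a$. Every contribution is nonpositive. $\square$

For $n=s$, the quantity $\lambda Q$, written as a quadratic form in the increments, is the form of the matrix $\Delta(-\lambda)$ of [8]. By Lemma 8, the linear map from the numbers $y_i^k-u$ to the increments is injective, hence bijective. So $\Delta(z)$ is positive definite for every $z<0$.

## 5. Epitaxy and the phase-field crystal equation

### Setting

We use the cell-centered periodic grids of [2] on a fixed box in dimension $d\le3$. Let $K=-\Delta_h$ and $\|v\|_a=\|(I+K)^{a/2}v\|_h$, the norm of $H_h^a$. Let $Bv$ collect the $2d$ one-sided differences of $v$, divided by $\sqrt2$, so that $B^*B=K$. The models are

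$$
\begin{aligned}
\text{SS:}\quad&E=\tfrac{\varepsilon^2}2\|Kv\|_h^2+\tfrac14\|Bv\|_{L^4}^4-\tfrac12\|Bv\|_h^2,&L&=I,\\
\text{PFC:}\quad&E=\tfrac12\|(I-K)v\|_h^2+\tfrac14\|v\|_{L^4}^4-\tfrac\varepsilon2\|v\|_h^2,&L&=K,
\end{aligned}
$$

with $\varepsilon>0$. In (3), $\Phi$ is the sum of the first two terms.

Both flows conserve the mean $\bar v$. Write $v=\bar v+u$, and let $H$ be the mean-zero grid functions with inner product $\langle L^{-1}\cdot,\cdot\rangle_h$. All constants below are independent of the mesh. We use three facts.

1. On $H$ we have $K\ge c>0$. A bound on $E$ and $|\bar v|$ bounds $\|u\|_2$, since the quartic term absorbs the concave one.
2. We have $\|v\|_{L^\infty}\le C\|v\|_2$ and $\|v\|_{L^6}\le C\|v\|_1$ [2, Section 4.1]. Complex interpolation with $L^2$ gives $\|v\|_{L^4}\le C\|v\|_{3/4}$.
3. For $a>3/2$ we have $\|vw\|_a\le C\|v\|_a\|w\|_a$. Indeed, the symbol $\rho$ of $(I+K)^{1/2}$ is subadditive on the cyclic frequency group, because $|\sin|$ is subadditive. The sum $\sum\rho^{-2a}$ is uniformly bounded. Young's convolution inequality gives the claim.

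### Proof of Theorem 4(a)

For $S\ge1$ take

$$A=\varepsilon^2K^2+SK^{7/4}\quad\text{(SS)},\qquad A=K\big((I-K)^2+S\big)\quad\text{(PFC)},$$

and define $\Psi(u)=\frac12\langle Au,u\rangle_H-E(u)$. The second derivative of $\Psi$ in a direction $w\in H$ is at least

$$S\|K^{7/8}w\|_h^2-3\|Bu\|_{L^4}^2\|Bw\|_{L^4}^2\quad\text{(SS)},\qquad\big(S-3\|v\|_{L^\infty}^2\big)\|w\|_h^2\quad\text{(PFC)}.$$

By facts 1 and 2, $\|Bw\|_{L^4}\le C\|K^{7/8}w\|_h$. Choose $R$ so that the initial energy sublevel set lies in $\{\|u\|_2\le R\}$. Then choose $S$ so that $\Psi$ is convex on $\{\|u\|_2\le R+1\}$.

Fix a starting value in the sublevel set. The stages depend continuously on $\tau\ge0$. Let $\mathcal T$ be the set of $\tau\ge0$ for which all stages have $\|\cdot\|_2$-norm at most $R$. It is closed and contains $0$.

Near a point of $\mathcal T$, all stages have norm at most $R+1$. Theorem 3(a) then puts them in the sublevel set, so they have norm at most $R$. Thus $\mathcal T$ is also open, and $\mathcal T=[0,\infty)$. Hence the step decreases the energy for every $\tau$, and the argument repeats at every time level.

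All coefficients in (16) are Fourier multipliers. Each evaluation of $g$ needs one inverse and one forward FFT. $\square$

For PFC, related arguments removing the global Lipschitz assumption appear in [19, 20].

### Proof of Theorem 4(b)

**A common form.** For the exponential method keep $A$ as above, and write $g(x,y)=g(y)$. For (3) take $A=\varepsilon^2K^2$ (SS) or $A=K((I-K)^2+1)$ (PFC), and put $g(x,y)=Ax-\nabla\Phi(x)+\nabla\Psi(y)$.

In all cases $cK^2\le A\le CK^3$ on $H$. By fact 3, $g$ is a polynomial map whose multilinear parts are bounded from $H_h^a$ to $H_h^{a-7/2}$ for $a>5/2$. Hence $A^{-7/8}g$ and its derivatives are bounded on bounded subsets of $H_h^a$.

Number the stages $Y_1,\dots,Y_M$, with $Y_0=u$. Both methods have the form

$$
Y_l=\chi_l(\tau A)u+\tau\sum_{j\le l}\psi_{lj}(\tau A)\,g(Y_j,Y_{j-1}). \tag{24}
$$

The functions $\chi_l,\psi_{lj}$ and all their derivatives are bounded on $[0,\infty)$, and

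$$
|\psi_{lj}(z)|\le\frac C{1+z},\qquad|\chi_M(z)|\le\frac1{1+cz}. \tag{25}
$$

For the exponential method these properties follow directly from (16).

For (3), the coefficient matrix of (13) is triangular with positive diagonal. So $\chi_l$ and $\psi_{lj}$ are rational, have no poles on $[0,\infty)$, and vanish at infinity. Apply (11) with $\tau=u=1$, $\Phi(x)=zx^2/2$ and $\Psi=0$. Since $Z_1\ne0$, this gives $|\chi_M(z)|<1$ for $z>0$. Together with $\chi_M(z)=1-z+O(z^2)$ at zero, this proves (25).

In particular $\|\tau\psi_{lj}(\tau A)A^{7/8}\|\le C\tau^{1/8}$. For $u$ bounded in $H_h^a$, $a\ge3$, and small $\tau$, system (24) is therefore a contraction on a ball of $(H_h^a)^M$. Its fixed point is the stage vector, since the stages are unique. Thus the stages are bounded in $H_h^a$ and are Lipschitz functions of $u$.

**Regularity of the discrete flow.** Energy decrease bounds $u_h(t)$ in $H_h^2$. Use the $A$ and $g$ attached to (3). If $u$ is bounded in $H_h^a$, then $g(u,u)$ is bounded in $H_h^{a-3}$, both for $a=2$ and for $a>5/2$. For SS with $a=2$ this uses the $L^6$ embedding; the other cases use fact 3.

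Since $A\ge cK^2$, the operator $e^{-tA}$ maps $H_h^{a-3}$ to $H_h^{a+3/4}$ with norm at most $Ct^{-15/16}$. Duhamel's formula therefore bounds $u_h$ on $[0,T]$ successively for $a=2,\frac{11}4,\frac72,\dots$. Differentiating the equation bounds every time derivative in every $H_h^a$.

**Local error.** Start (24) from $u=u_h(n\tau)$, and let $a_*=3+10(p+1)$. We show by induction that $\partial_\tau^kY$ is bounded in $H_h^{a_*-10k}$ for $k\le p+1$ and small $\tau$. The case $k=0$ was shown above. For a fixed mesh, $Y$ is smooth in $\tau$ by the implicit function theorem.

Differentiate (24) $k$ times. There are three kinds of terms.

- The term $\partial_\tau^k\chi_l(\tau A)u$ loses at most $6k$ spatial derivatives.
- If $\nu\ge1$ derivatives fall on $\tau\psi_{lj}(\tau A)$, they lose at most $6\nu$. By induction, the other factor is bounded in $H_h^{a_*-10(k-\nu)-4}$. The product is bounded in $H_h^{a_*-10k}$.
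- If all derivatives fall on $g$, the term has $H_h^{a_*-10k}$-norm at most $C\tau^{1/8}\big(1+\|\partial_\tau^kY\|_{a_*-10k}\big)$.

The last term is absorbed for small $\tau$, which completes the induction.

For each fixed mesh, the local error is $O(\tau^{p+1})$ by Theorem 2 or 3. So it vanishes at $\tau=0$ together with its first $p$ derivatives. Its derivative of order $p+1$ is uniformly bounded in $H_h^3$. By Taylor's theorem, the local error is at most $C\tau^{p+1}$ in $H_h^3$, uniformly in the mesh.

**Global error.** Put $e^n=u_h^n-u_h(n\tau)$. By (25) and $(1+cz)^k\ge1+ckz$,

$$\big\|\chi_M(\tau A)^{k-1}\,\tau\psi_{Mj}(\tau A)A^{7/8}\big\|\le C\tau\,(k\tau)^{-7/8}\qquad(k\ge1).$$

As long as the earlier errors are at most $1$ in $H_h^3$, subtracting (24) for the two starting values and iterating gives

$$\|e^n\|_3\le C\tau^p+C\tau\sum_{k=1}^n(k\tau)^{-7/8}\|e^{n-k}\|_3.$$

Multiply by $\exp(-\mu n\tau)$ and take the maximum over $n$. Since $\tau\sum_{k\ge1}(k\tau)^{-7/8}\exp(-\mu k\tau)\le C\mu^{-1/8}$, the sum is absorbed for a large fixed $\mu$. Hence $\|e^n\|_3\le C\tau^p$. For small $\tau_0$ this is at most $1$, which closes the induction on $n$. $\square$
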